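\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Loop operators and the kernel of the modular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Bantay's theorem that the modular representation of a
Rational Conformal Field Theory has a congruence kernel, of level equal to the
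order of the Dehn twist. It applies to every linear modular representation of
every modular tensor category. The tools are one family of three-component links
and the braid relation between two Dehn twists; orbifolds, Drinfeld centers and
group cohomology are not needed. The Galois symmetry of the Dehn twist and the
algebraic criterion for membership in the kernel are obtained as well.
\end{abstract}

\maketitle

\section{Introduction}

The genus one characters of a Rational Conformal Field Theory transform under a
finite dimensional representation of $\Gamma(1)=SL(2,\Z)$ \cite{Cardy}, whose
matrices determine the fusion rules \cite{Ver}. Behind this representation stand
the braiding and fusing data of Moore and Seiberg \cite{MS}, that is, a modular
tensor category, and with it an invariant of framed links \cite{Tur,BK}.

Let $N$ be the order of the matrix $T$ of the Dehn twist. The congruence property,
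conjectured in \cite{Moore,Eholzer} among other places, says that the principal
congruence subgroup $\Gamma(N)$ acts trivially. Coste and Gannon proved it for odd
$N$ \cite{CG2}. Bantay \cite{Ban} obtained the general case, together with a
description of the kernel, from the assumption that the permutation orbifolds of
the theory are again RCFTs; Xu treated conformal nets \cite{Xu}. For modular
categories, the simplest proof known to us has two parts. First, extending work of
Sommerh\"auser and Zhu \cite{SZ}, Ng and Schauenburg \cite{NS} develop generalized
Frobenius--Schur indicators on the Drinfeld center and show that $\Gamma(N)$ acts
by scalars. (The equivariance of these indicators has since been explained with
state sums \cite{FS,LMWW}.) Second, Dong, Lin and Ng \cite{DLN} remove the scalars
using Beyl's results on the Schur multipliers of the groups $SL(2,\Z/n\Z)$ and the
maps between them \cite{Beyl}. They then return to the indicators to prove the
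Galois symmetry of $T$.

Here both parts are replaced by short direct arguments. For the first we keep the
central idea of \cite{SZ,NS}, which is to conjugate the trace of a rotation by a
Galois automorphism, but apply it to Verlinde's loop operators. Their covariance
comes from an evident symmetry of a link in the three-sphere, and they have only
scalars in their commutant, so the center never appears. For the second part we
reverse the order of \cite{DLN}. The Galois symmetry is proved first, by applying
Galois automorphisms to the braid relation, and the congruence property follows
by counting cosets. This treatment of the scalars is the main new point. Beyond
the textbook facts listed in Section 2, everything is proved below.

\section{The Galois action}

Let $\mathcal C$ be a modular tensor category over $\C$. Its simple objects, the
primaries, form a finite set $\mathcal I$, with vacuum $0$, conjugation
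$p\mapsto\bar p$ and twists $\theta_p$. We use the following facts from
\cite{Tur} and \cite[Ch.~2, 3]{BK}.

\begin{enumerate}
\item There is an isotopy invariant of framed oriented links in the three-sphere
with components colored by primaries. Reversing a component amounts to conjugating
its color. A framed braid acts on the tensor product of its colors, and its closure
evaluates to the quantum trace. The positive full twist acts by $\theta_p$ on every
summand isomorphic to $p$.
\item The values $H_{pq}$ of the positive, zero-framed Hopf link form a symmetric
invertible matrix, with $H_{0q}\ne0$ and $H^2$ proportional to the charge
conjugation matrix $C$. A positive, zero-framed meridian colored by $x$ acts on a
strand colored by $q$ as the scalar $H_{xq}/H_{0q}$. The maps
$x\mapsto H_{xq}/H_{0q}$ are distinct, and they are all the characters of the
fusion ring.
\end{enumerate}

Put
\[
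s=\mat{0}{-1}{1}{0},\qquad t=\mat{1}{1}{0}{1},\qquad u=sts^{-1}=\mat{1}{0}{-1}{1}.
\]
By a \emph{modular representation} of $\mathcal C$ we mean a linear representation
$m\mapsto M$ of $\Gamma(1)$, by matrices indexed by $\mathcal I$, in which $S$ is
proportional to $H^{-1}$ and $T$ is proportional to $\diag(\theta_p)$. The
representation on the genus one characters of an RCFT is of this form \cite{MS};
for rational, $C_2$-cofinite, self-dual simple vertex operator algebras see
\cite{Huang} and \cite[Sec.~3]{DLN}. Unitarity is not assumed.

Fix a modular representation. Since $S^4=\id$, we have $S^2=\pm C$. By Vafa's
theorem \cite{Vafa}, \cite[Thm.~3.1.19]{BK}, $T$ has finite order $N$; in
particular $(\theta_p/\theta_q)^N=1$. The matrices $T$ and $U=STS^{-1}=H^{-1}TH$
satisfy the braid relation
\begin{equation}\label{braid}
V:=S^{-1}=TUT=UTU ,
\end{equation}
so conjugation by $V$ exchanges them. The elements $t,u$ generate $\Gamma(1)$. If
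$N=1$ the representation is therefore trivial, and we assume $N>1$ from now on.

Write $\zeta_n=\exp(2\pi i/n)$, and let $\hat l$ denote the inverse of $l$ modulo
$N$. Field automorphisms act on matrices entry by entry. The following lemma is
due to de Boer and Goeree \cite{BG} and to Coste and Gannon \cite{CG1}.

\begin{lem}\label{galS}
For every automorphism $\sigma$ of $\C$ there is a signed permutation matrix
$G_\sigma$ with $\sigma(S)=SG_\sigma=G_\sigma^{-1}S$. The map
$\sigma\mapsto G_\sigma$ is a homomorphism.
\end{lem}

\begin{proof}
The columns of $S$, divided by their vacuum entries, are the characters of the
fusion ring, and $\sigma$ permutes these. Hence $\sigma(S)=SG_\sigma$ with
$G_\sigma$ monomial, and by symmetry $\sigma(S)=G_\sigma^{\top}S$. As $S^2$ is
rational, $S^2=\sigma(S)^2=SG_\sigma G_\sigma^{\top}S$. Thus $G_\sigma$ is
orthogonal, and its nonzero entries are $\pm1$. In particular it is rational,
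which gives $\sigma\sigma'(S)=SG_\sigma G_{\sigma'}$.
\end{proof}

In terms of $V$, the lemma reads
\begin{equation}\label{galV}
\sigma(V)=VG_\sigma,\qquad VG_\sigma V^{-1}=G_\sigma^{-1}.
\end{equation}

\section{Galois action on loop operators}

Realize the three-sphere as $|z_1|^2+|z_2|^2=2$ in $\C^2$. The circles
$O_1=\{z_2=0\}$ and $O_2=\{z_1=0\}$, zero-framed and oriented by increasing
argument, form a positive Hopf link. For a primitive integer vector $v=(a,c)$,
regarded as a column, let $\gamma_v$ be the curve
$\phi\mapsto(e^{ia\phi},e^{ic\phi})$ on the torus $|z_1|=|z_2|=1$, framed by the
normal to this torus.

\begin{defn}
Let $L_x(v)_{pq}$ be the invariant of the link $O_1\cup O_2\cup\gamma_v$, with its
components colored by $p,q,x$ respectively. The \emph{loop operators} are the
matrices $W_x(v)=H^{-1}L_x(v)$.
\end{defn}

The exchange $z_1\leftrightarrow z_2$ is a rotation of the sphere. It swaps the
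two circles, preserves the torus, and takes $\gamma_{(a,c)}$ to $\gamma_{(c,a)}$.
Therefore
\begin{equation}\label{swap}
L_x(a,c)^{\top}=L_x(c,a).
\end{equation}
Also $W_x(-v)=W_{\bar x}(v)$, and since $\gamma_{(1,0)}$ is a meridian of $O_2$,
\begin{equation}\label{meridian}
W_x(1,0)=\diag\left(H_{xq}/H_{0q}\right)_{q\in\mathcal I}.
\end{equation}

\begin{lem}\label{trace}
For $c>0$ there is an operator $R$ on $\Hom(p,x^{\otimes c}\otimes q)$,
independent of $a$, such that
\begin{equation}\label{rot}
W_x(a,c)_{pq}=\Tr R^a,\qquad R^c=\frac{\theta_p}{\theta_q}\,\mathrm{id}.
\end{equation}
\end{lem}

\begin{proof}
In a disc, put a point colored by $q$ at the center, and $c$ equally spaced points
colored by $x$, framed radially, on a circle around it. Let $R$ be the framed braid
that turns the circle through $2\pi/c$ and keeps the central point and its framing
fixed. It acts on $x^{\otimes c}\otimes q$, hence on each space
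$\Hom(p,x^{\otimes c}\otimes q)$. The braid $R^c$ is the full twist with the twist
of the central strand undone, which gives the second formula.

The closure of $R^a$ about the axis $O_1$ is $O_2\cup\gamma_{(a,c)}$, with the
prescribed framings. Decompose
$x^{\otimes c}\otimes q=\bigoplus_p\Hom(p,x^{\otimes c}\otimes q)\otimes p$. The
$p$-th summand contributes the trace of $R^a$ on its multiplicity space, times a
Hopf link colored by $p$ and by the color $r$ of the axis. So
$L_x(a,c)_{rq}=\sum_pH_{rp}\Tr\big(R^a\,|\,\Hom(p,x^{\otimes c}\otimes q)\big)$,
which is the first formula.
\end{proof}

\begin{lem}\label{cov}
For all $m\in\Gamma(1)$,
\begin{equation}\label{covariance}
MW_x(v)M^{-1}=W_x(mv).
\end{equation}
A matrix that commutes with all loop operators is scalar.
\end{lem}

\begin{proof}
For $m=t$ the claim is $W_x(a+c,c)=TW_x(a,c)T^{-1}$. This follows from
Eq.~(\ref{rot}) if $c>0$, by reversing the curve if $c<0$, and from diagonality if
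$c=0$. Interchanging the letters $a$ and $c$, we may write it as
\[
L_x(c+a,a)=HTH^{-1}L_x(c,a)T^{-1}.
\]
By Eq.~(\ref{swap}), the transpose of this is $L_x(a,c+a)=T^{-1}L_x(a,c)U$.
Multiplying by $H^{-1}$ gives $W_x(a,c+a)=U^{-1}W_x(a,c)U$, which is the claim for
$m=u^{-1}$. These two elements generate $\Gamma(1)$.

A matrix that commutes with all the matrices (\ref{meridian}) is diagonal, because
the characters of the fusion ring are distinct. By Eq.~(\ref{rot}),
$W_x(0,1)_{x0}=\dim\Hom(x,x\otimes0)=1$. So if it also commutes with $W_x(0,1)$,
its diagonal entries at $x$ and at $0$ agree.
\end{proof}

\begin{prop}\label{period}
The matrix $W_x(v)$ depends only on the class of $v$ modulo $N$. If $\sigma$ is an
automorphism of $\C$ with $\sigma(\zeta_N)=\zeta_N^l$, then, the arguments being
read modulo $N$,
\begin{equation}\label{galW}
\sigma\left(W_x(a,c)\right)=W_x(la,c).
\end{equation}
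\end{prop}

\begin{proof}
For $c>0$ we have $R^{cN}=1$, so Eq.~(\ref{rot}) gives
\begin{equation}\label{galR}
\sigma\left(W_x(a,c)\right)=W_x(ka,c)\qquad\text{if }
\sigma(\zeta_{cN})=\zeta_{cN}^k .
\end{equation}
Since $U^N=\id$, Lemma \ref{cov} shows that $W_x(a,c)=W_x(a,c+Na)$. In particular
$W_x(1,0)=W_x(1,N)$. This matrix is diagonal, and its diagonal entries are traces
of operators with $R^N=\theta_q/\theta_q=1$. Its entries therefore lie in
$\Q[\zeta_N]$.

Now let $v\equiv v'\pmod N$. As $\Gamma(1)$ is transitive on primitive vectors,
Lemma \ref{cov} allows us to take $v'=(1,0)$. Then $v=(a,c)$ with $a\equiv1$ and
$c\equiv0\pmod N$, and by adding a multiple of $Na$ to $c$ we may assume $c>0$.
Since $a$ is coprime to $cN$, some $\sigma$ sends $\zeta_{cN}$ to $\zeta_{cN}^a$.
It fixes $\zeta_N$, whence
\[
W_x(a,c)=\sigma\left(W_x(1,c)\right)=\sigma\left(W_x(1,0)\right)=W_x(1,0).
\]
This proves the first assertion. The second is Eq.~(\ref{galR}), applied to a
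representative with $c>0$.
\end{proof}

\begin{cor}\label{proj}
The elements of $\Gamma(N)$ are represented by scalar matrices. If
$\sigma(\zeta_N)=\zeta_N^l$, then $\sigma(T)=T^l$, and $\sigma(U)=\nu U^{\hat l}$
for some scalar $\nu$.
\end{cor}

\begin{proof}
For $m\in\Gamma(N)$, the matrix $M$ commutes with all loop operators, by
Eq.~(\ref{covariance}) and Proposition \ref{period}. The claim about $T$ is clear.
Applying $\sigma$ to $UW_x(a,c)U^{-1}=W_x(a,c-a)$ gives
\[
\sigma(U)\,W_x(la,c)\,\sigma(U)^{-1}=W_x(la,c-a)=U^{\hat l}\,W_x(la,c)\,U^{-\hat l}.
\]
The map $(a,c)\mapsto(la,c)$ permutes the classes of primitive vectors modulo $N$,
so $U^{-\hat l}\sigma(U)$ also commutes with all loop operators.
\end{proof}

\begin{rem}
Loop operators go back to \cite{Ver}, and the evaluation of torus knots by traces
of a rotation to \cite{RJ}. Up to conventions, the traces (\ref{rot}) are the
generalized Frobenius--Schur indicators of a modular category. Lemma \ref{cov} and
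Proposition \ref{period} correspond to their equivariance and
$\Gamma(N)$-invariance in \cite{SZ,NS}.
\end{rem}

\section{Galois action on the Dehn twists}

The category will not be used again: the rest of the proof needs only
Eqs.~(\ref{braid}) and (\ref{galV}), the rationality of $V^2$ and $G_\sigma$, and
Corollary \ref{proj}.

\begin{prop}\label{field}
The entries of the matrices $M$ generate the field $\Q[\zeta_N]$.
\end{prop}

\begin{proof}
If $\sigma$ fixes $\zeta_N$, then $\sigma(T)=T$ and $\sigma(U)=\nu U$. Applying
$\sigma$ to $TUT=UTU$ gives $\nu=\nu^2$, so $\sigma$ fixes $U$ and hence every $M$.
Thus all entries lie in $\Q[\zeta_N]$. Those of $T$ already generate this field.
\end{proof}

For $l\in(\Z/N\Z)^*$ we may now write $\sigma_l$ for the automorphism
$\zeta_N\mapsto\zeta_N^l$ of $\Q[\zeta_N]$, and $G_l$, $\nu_l$ for the
corresponding matrix and scalar.

Let $n$ run over the maximal prime powers dividing $N$. Choose integers $e_n$ with
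$e_n\equiv1\pmod n$ and $e_n\equiv0\pmod{N/n}$, and put
\[
T_n=T^{e_n},\qquad U_n=U^{e_n},\qquad V_n=T_nU_nT_n .
\]
Then $T_n^n=U_n^n=\id$, $T=\prod T_n$ and $U=\prod U_n$.

\begin{lem}\label{split}
The groups $\langle T_n,U_n\rangle$ commute with one another. Moreover
$V=\prod V_n$ and
\begin{equation}\label{braidn}
T_nU_nT_n=U_nT_nU_n .
\end{equation}
\end{lem}

\begin{proof}
For $n\ne n'$, the matrices $t^{e_n}$ and $u^{e_{n'}}$ commute modulo $N$, since
$N$ divides $e_ne_{n'}$. By Corollary \ref{proj}, $T_nU_{n'}T_n^{-1}=\kappa U_{n'}$
with $\kappa$ a scalar. Then $\kappa^n=\kappa^{n'}=1$, so $\kappa=1$. This proves
the first two claims. By Eq.~(\ref{braid}), conjugation by $TU$ takes $T$ to $U$,
hence $T_n$ to $U_n$. On $T_n$ it agrees with conjugation by $T_nU_n$, which gives
Eq.~(\ref{braidn}).
\end{proof}

\begin{thm}\label{sym}
For all $l$ coprime to $N$,
\begin{equation}\label{galU}
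\sigma_l(U)=U^{\hat l}\qquad\text{and}\qquad G_l^{-1}TG_l=T^{l^2}.
\end{equation}
\end{thm}

\begin{proof}
We have $\sigma_l(U)=SG_lT^lG_l^{-1}S^{-1}$ and $U^{\hat l}=ST^{\hat l}S^{-1}$, so
the two formulas are equivalent. We must show that $\nu_l=1$.

Apply $\sigma_l$ to Eq.~(\ref{braid}):
\[
\sigma_l(V)=\nu_l\,T^lU^{\hat l}T^l=\nu_l^2\,U^{\hat l}T^lU^{\hat l}.
\]
Conjugation by $V$ exchanges $T$ and $U$, and by Eq.~(\ref{galV}) it takes
$\sigma_l(V)$ to $\sigma_{\hat l}(V)$. Conjugating the first equality, and
replacing $l$ by $\hat l$ in the second expression for $\sigma_l(V)$, we find
\[
\nu_l\,U^lT^{\hat l}U^l=\sigma_{\hat l}(V)=\nu_{\hat l}^2\,U^lT^{\hat l}U^l .
\]
Thus $\nu_l=\nu_{\hat l}^2$, and by symmetry $\nu_{\hat l}=\nu_l^2$. Hence
$\nu_l^3=1$. As $U^N=\id$ implies $\nu_l^N=1$, we are done unless $3$ divides $N$.

In that case let $n$ be the largest power of $3$ dividing $N$. Since $\nu_l^3=1$,
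\[
\sigma_l(U_n)=\nu_lU_n^{\hat l},\qquad
\sigma_l(U_{n'})=U_{n'}^{\hat l}\quad(n'\ne n).
\]
If $l\equiv1\pmod n$, applying $\sigma_l$ to Eq.~(\ref{braidn}) gives $\nu_l=1$.
Next take $l\equiv2\pmod n$ and $l\equiv1\pmod{N/n}$. Then $\sigma_l$ fixes
$V^2=\pm C$ and each $V_{n'}$ with $n'\neq n$, so it fixes $V_n^2$. The braid
relation (\ref{braidn}) gives
\[
(T_nU_n^2)^2=V_n^2=(T_n^2U_n)^2,
\]
both sides being equal to $(T_nU_n)^3$. But
$\sigma_l(T_nU_n^2)=\nu_l^2\,T_n^2U_n$. Therefore $\nu_l^4=1$, and again
$\nu_l=1$.

The residues $l$ with $\sigma_l(U)=U^{\hat l}$ form a subgroup of $(\Z/N\Z)^*$.
Since $2$ is a primitive root modulo every power of $3$, those just considered
generate the whole group.
\end{proof}

\begin{rem}
The second formula in Eq.~(\ref{galU}) was conjectured in \cite{CG2} and is proved
in \cite{Ban,DLN}. Several devices of this section come from \cite{CG2}: applying
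Galois automorphisms to the modular relation, splitting $T$ by the Chinese
Remainder Theorem, and using $l=2$ to fix a scalar. There, the commutation of the
factors is a hypothesis when $6$ divides $N$.
\end{rem}

\begin{cor}[\cite{Ban}]
The order $N$ is bounded in terms of the number $r$ of primaries.
\end{cor}

\begin{proof}
The matrix $G_l^{r!}$ is diagonal, so it commutes with $T$. By Eq.~(\ref{galU}),
the exponent of $(\Z/N\Z)^*$ divides $2\cdot r!$, and only finitely many $N$ have
this property.
\end{proof}

\section{The kernel of the modular representation}

Let $\mathcal K=\{m\in\Gamma(1)\,|\,M=\id\}$, and write $SL_2(n)$ for
$SL(2,\Z/n\Z)$. As usual, $\Gamma(N)$ consists of the elements of $\Gamma(1)$
congruent to the identity modulo $N$, and $\Gamma_1(N)$ of those congruent to a
power of $t$.

\begin{thm}\label{main}
The kernel $\mathcal K$ is a congruence subgroup of level exactly $N$, and
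\[
\mathcal K\cap\Gamma_1(N)=\Gamma(N).
\]
\end{thm}

\begin{proof}
Fix a maximal prime power $n$ dividing $N$, and identify $(\Z/n\Z)^*$ with the
group of units $l$ modulo $N$ that satisfy $l\equiv1\pmod{N/n}$. By Theorem
\ref{sym}, such a $\sigma_l$ sends $T_n$ to $T_n^l$ and $U_n$ to $U_n^{\hat l}$,
and fixes $V_{n'}$ for $n'\ne n$. Cancelling these $V_{n'}$ from
$\sigma_l(V)=VG_l$, and raising the second formula of Eq.~(\ref{galU}) to the power
$e_n$, we get
\[
T_n^lU_n^{\hat l}T_n^l=V_nG_l,\qquad G_l^{-1}T_nG_l=T_n^{l^2}.
\]
Together with $T_n^n=\id$, Eq.~(\ref{braidn}) and the multiplicativity of $G_l$,
these are the hypotheses of Lemma \ref{pres} in the Appendix. So there is a
representation $D_n$ of $SL_2(n)$ with $D_n(t)=T_n$ and $D_n(u)=U_n$.

By Lemma \ref{split} the images of the $D_n$ commute. Their product is thus a
representation $D$ of $SL_2(N)=\prod SL_2(n)$, with $D(t)=T$ and $D(u)=U$. Hence
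$M=D(m\bmod N)$ for all $m$, and $\Gamma(N)\subseteq\mathcal K$.

If $m\equiv t^b\pmod N$, then $M=T^b$, which is the identity only when $N$ divides
$b$. This gives the stated intersection. Finally,
$\Gamma(N')\subseteq\mathcal K$ implies $T^{N'}=\id$, so $N$ divides $N'$.
\end{proof}

The finer statements of \cite{Ban} about $D$ and $\mathcal K$ now follow quickly.
For $l$ coprime to $N$, let $\tau_l$ be the automorphism of $SL_2(N)$ given by
\[
\tau_l\mat{a}{b}{c}{d}=\mat{a}{lb}{\hat lc}{d}.
\]

\begin{thm}\label{crit}
One has $\sigma_l\circ D=D\circ\tau_l$ and $G_l=D\big(\diag(\hat l,l)\big)$. An
element $m=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
$\Gamma(1)$ with $d$ coprime to $N$ lies in $\mathcal K$ if and only if
\begin{equation}\label{kern}
\sigma_d(S)T^b=T^cS .
\end{equation}
\end{thm}

\begin{proof}
The homomorphisms $\sigma_l\circ D$ and $D\circ\tau_l$ agree on $t$, and on $u$ by
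Theorem \ref{sym}, so they are equal. The formula for $G_l=S^{-1}\sigma_l(S)$
follows from $s^{-1}\tau_l(s)=\diag(\hat l,l)$. In $SL_2(N)$ one has
\[
t^bs^{-1}t^{-c}\tau_d(s)=\mat{1}{b}{0}{1}\mat{\hat d}{0}{\hat dc}{d}=\tau_d(m),
\]
because $1+bc=ad$. Therefore $\sigma_d(M)=T^bS^{-1}T^{-c}\sigma_d(S)$, and this is
the identity exactly when Eq.~(\ref{kern}) holds.
\end{proof}

\section{Examples}

The loop operators are easiest to see when all primaries are invertible. Take
$\mathcal I=\Z/k\Z$ with $k$ odd, $\theta_p=\zeta_k^{p^2}$ and
$H_{pq}=\zeta_k^{2pq}$. The space in Lemma \ref{trace} vanishes unless $p=q+cx$,
in which case it is a line on which $R$ acts by $\zeta_k^{x(2q+cx)}$. So
\[
W_x(a,c)_{pq}=\delta_{p,q+cx}\,\zeta_k^{ax(2q+cx)} .
\]
These are the clock and shift matrices, and both assertions of Proposition
\ref{period} can be read off.

For the Ising model, $N=48$ and
\[
T=\diag\left(\zeta_{48}^{-1},\zeta_{48}^{23},\zeta_{48}^{2}\right),\qquad
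S=\frac12\begin{pmatrix}1&1&\sqrt2\\1&1&-\sqrt2\\\sqrt2&-\sqrt2&0\end{pmatrix}.
\]
The factors in Lemma \ref{split} are $T_3=U_3=\zeta_3^2\,\id$ and
$T_{16}=\diag(\zeta_{16}^5,\zeta_{16}^{13},\zeta_{16}^6)$. The matrix $G_5$
exchanges the first two primaries, and $T^{25}$ is indeed $T$ with its first two
entries exchanged. With $J=\diag(1,1,-1)$ one has $T^{40}=\zeta_6J$ and
$\sigma_{35}(S)=JSJ$. By Eq.~(\ref{kern}), the element
$\left(\begin{smallmatrix}43&40\\40&35\end{smallmatrix}\right)$ of $SL_2(48)$ acts
trivially, in agreement with \cite{Ban}.

\section{Summary}

The proof has three steps. The loop operators are traces of powers of a rotation
of finite order, which makes them periodic modulo $N$ and determines the Galois
action on them. This gives the congruence property and the Galois symmetry up to
scalars. Next, the braid relation forces the scalar in the Galois symmetry to be a
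cube root of unity, and its consequence $(TU^2)^2=(T^2U)^2$ at the prime $3$ forces
it to be $1$. Finally, the Galois symmetry supplies defining relations for
$SL_2(n)$ at each prime power $n$.

The braiding of the category enters through Section 3. The argument therefore
does not cover abstract pairs $(S,T)$ that satisfy Verlinde's formula without
coming from a category. For such a pair, Sections 4 and 5 show that the congruence
property would follow from the two statements of Corollary \ref{proj}.

\section{Appendix}

Presentations of $SL_2$ over a local ring by relations of the following kind are
classical \cite{Cohn}. We include a proof of the version used in Section 5. Here
$\hat l$ denotes the inverse of $l$ modulo $n$.

\begin{lem}\label{pres}
Let $n$ be a power of a prime $p$. Let $X,Y$ be elements of a group, and
$l\mapsto g_l$ a homomorphism from $(\Z/n\Z)^*$ to that group, such that
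\[
X^n=1,\qquad Z:=XYX=YXY,\qquad X^lY^{\hat l}X^l=Zg_l,\qquad g_l^{-1}Xg_l=X^{l^2}.
\]
Then $t\mapsto X$, $u\mapsto Y$ extends to a homomorphism defined on $SL_2(n)$.
\end{lem}

\begin{proof}
Let $E$ be the group presented by these generators and relations. The relations
hold in $SL_2(n)$ for $X=t$, $Y=u$ and $g_l=\diag(\hat l,l)$, so $E$ maps onto
$SL_2(n)$. It suffices to show that $|E|\le|SL_2(n)|=n^3(1-p^{-2})$.

Conjugation by $Z$ exchanges $X$ and $Y$, so $Y^n=1$, and $X,Z$ generate $E$. The
subgroup $B$ generated by $X$ and the $g_l$ has order at most $n^2(1-p^{-1})$. It
contains $Z^2$, as the third relation for $l=-1$ shows. Consider the cosets
\[
X^aZB\quad\text{and}\quad Y^bB\qquad(a,b\in\Z/n\Z).
\]
If $b$ is a unit, the third relation gives $Y^bB=X^{-\hat b}ZB$. So there are at
most $n+n/p$ such cosets.

Left multiplication by $Z$ exchanges the two families. Left multiplication by $X$
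preserves the first family, which contains $Y^bB$ when $b$ is a unit. If $b$ is not
a unit, then $b-1$ is one, so $Y^{b-1}B=X^aZB$ for some $a$, and
\[
XY^bB=XYX^aZB=ZX^{a-1}ZB=Y^{a-1}B .
\]
Our finite set of cosets is thus stable under $E$, and is all of $E/B$. Hence
$|E|\le n^2(1-p^{-1})\cdot n(1+p^{-1})$, as required.
\end{proof}

\end{document}
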